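\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\dom{{\rm Dom}\,}
\def\spec{{\rm Spec}\,}
\def\wsa{{W_{\rm sa}}}
\def\Dirac{{D \hspace{-7pt} \slash \,}}

\title[Prolate spectrum and the exponential potential]{Prolate spectrum, the exponential potential and Zeta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Connes and Moscovici that the imaginary eigenvalues of a Dirac square root of the prolate spheroidal operator are counted, with bounded error, by the main term of Riemann's formula for the zeros of zeta. On the imaginary axis the negative prolate spectrum becomes the spectrum of a Schr\"odinger operator whose potential is an exponential plus a bounded function. The counting law then follows from the min-max principle and Stirling's formula, with no semiclassical analysis. The same argument places the eigenfunctions in the Sonin space.
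\end{abstract}

\maketitle

\section{Introduction}

The prolate spheroidal operator
\begin{equation}\label{prolate}
W_\lambda=\partial_x(x^2-\lambda^2)\partial_x+(2\pi\lambda)^2x^2,\qquad \lambda>0,
\end{equation}
is familiar from the theory of time and band limiting \cite{SP}, where it acts on the interval $[-\lambda,\lambda]$. Connes and Moscovici \cite{CM} studied a selfadjoint realization $\wsa$ on the whole line. They found that the exterior of the interval carries negative eigenvalues which resemble the squares of the zeros of the Riemann zeta function. Their main theorem \cite[Theorem 6.1]{CM} concerns a Dirac square root $\Dirac$ of the exterior part, for $\lambda=\sqrt2$. It says that the spectrum of $2\Dirac$ is discrete and simple, lies in $\R\cup i\R$ and is stable under conjugation, and that the number of eigenvalues with imaginary part in $(0,E)$ is
\begin{equation}\label{neintro}
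N(E)=\frac{E}{2\pi}\left(\log\frac{E}{2\pi}-1\right)+O(1).
\end{equation}

In \cite[\S4]{CM} the count is read off from an area in phase space, and the error of this semiclassical approximation is not estimated. The only complete proof of the counting law for $\wsa$ that we know is that of Taira, Willems and Wrochna \cite{TWW}. They derive it from a precise Bohr--Sommerfeld rule, which they establish by means of WKB quasimodes, radial estimates and Lagrangian regularity. The difficulty is to control solutions uniformly in the eigenvalue, both at the singular point $\lambda$ and at the oscillatory end $\infty$.

The proof below needs no such control, because it uses the prolate equation for one fixed eigenvalue at a time. It joins two known ideas. The first is due to Ramis, Richard-Jung and Thomann \cite{RRT}, who characterized the non-classical eigenvalues of $\wsa$ by the behavior of solutions on the imaginary axis, and proved that these eigenvalues are negative. The second goes back to P\'olya \cite{Polya}, who saw that the zeros of the Bessel function $k\mapsto K_{ik}(a)$ obey a law of the form \eqref{neintro}. Their squares are the Dirichlet eigenvalues of the potential $a^2e^{2t}$ on a half-line; see Lagarias \cite{Lagarias}, and Rahm \cite{Rahm} for perturbations of this potential. Our observation is that on the imaginary axis the prolate operator is a \emph{bounded} perturbation of P\'olya's, so that the min-max principle carries the count from one to the other.

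We give short direct proofs of both ingredients, and use no result of the papers just cited. We take from textbooks the Frobenius form of solutions at a regular singular point, basic Sturm--Liouville theory for a confining potential, two formulas for the Bessel function $I_\nu$, and Stirling's formula. Each is stated where it is used.

The plan is the following. Section \ref{sectsa} recalls the boundary conditions and constructs one solution in the upper half-plane. In Section \ref{sectaxis} this solution moves the negative spectrum to the imaginary axis, and in Section \ref{sectcount} we count the eigenvalues there. Section \ref{sectdirac} deals with $\Dirac$, whose domain is left implicit in \cite{CM} and has to be specified. The theorem is proved in Section \ref{sectmain}. Section \ref{sectrems} contains remarks on a sharper form of the count and on the domain of $\Dirac$.

\section{The prolate operator outside the interval}\label{sectsa}

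We replace $x$ by $\lambda x$, so that \eqref{prolate} becomes
$$
W=\partial_x\,p\,\partial_x+c^2x^2,\qquad p(x)=x^2-1,\qquad c=2\pi\lambda^2 .
$$
The bracket $[f,g]=p\,(fg'-f'g)$ of two solutions of $Wf=\mu f$ is constant on $(1,\infty)$. Put
$$
\cH=L^2(1,\infty),\qquad b_+(x)=\frac{\sin cx}{x},\qquad b_-(x)=\frac{\cos cx}{x}.
$$

{\bf Definition.} The operator $L_\pm$ is $W$ acting on those $f\in\cH$ for which $Wf\in\cH$ and
\begin{equation}\label{bc}
\lim_{x\to1}p(x)f'(x)=0,\qquad \lim_{x\to\infty}[f,b_\pm](x)=0 .
\end{equation}

These are the boundary conditions defining $\wsa$ in \cite[\S2]{CM}. Thus $L_+$ and $L_-$ are the parts of $\wsa$ in the even and in the odd functions vanishing on the interval. We treat the two parities together.

Let $\Pi=\{z\in\C\mid\Im z\ge0,\ z\neq\pm1\}$.

\begin{lem}\label{jost}
For each $\mu\in\R$ the equation $W\psi=\mu\psi$ has a solution $\psi=\psi_\mu$, holomorphic in a neighborhood of $\Pi$, with the following properties.\newline
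$(i)$~As $z\to\infty$ in $\Pi$,
$$
\psi(z)=e^{icz}\Big(\frac1{iz}+O(z^{-2})\Big),\qquad \psi'(z)=e^{icz}\Big(\frac cz+O(z^{-2})\Big).
$$
$(ii)$~$\psi(-\bar z)=\overline{\psi(z)}$.\newline
$(iii)$~For $z\in\Pi$ near $1$ one has $\psi(z)=g_0(z)+g_1(z)\log(z-1)$, with $g_0,g_1$ holomorphic at $1$.
\end{lem}

\proof
For $|z|>1$ substitute $\psi=e^{icz}m(z)/(iz\sqrt{1-z^{-2}})$. The equation becomes
\begin{equation}\label{meq}
m''+2ic\,m'+qm=0,\qquad q=\frac{c^2-\mu}{p}+\frac1{p^2}=O(z^{-2}).
\end{equation}
On $\Pi_R=\Pi\cap\{|z|\ge R\}$ consider the integral equation
\begin{equation}\label{volterra}
m(z)=1+\frac1{2c}\int_0^\infty(1-e^{-2cs})\,(qm)(z+is)\,ds .
\end{equation}
Since $|z+is|^2\ge|z|^2+s^2$, we have $\int_0^\infty|q(z+is)|\,ds=O(1/|z|)$. For large $R$ the right side of \eqref{volterra} is therefore a contraction on the bounded continuous functions on $\Pi_R$ that are holomorphic in the interior. Its fixed point satisfies $m=1+O(1/z)$. Differentiation along vertical lines gives
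$$
m'(z)=i\int_0^\infty e^{-2cs}(qm)(z+is)\,ds=O(z^{-2}),
$$
and a second differentiation gives \eqref{meq}. This proves $(i)$. The only finite singular points of the equation are $\pm1$, so $\psi$ continues to a simply connected neighborhood of $\Pi$.

The function $\overline{m(-\bar z)}$ also solves \eqref{volterra}, and uniqueness gives $(ii)$. Finally, $1$ is a regular singular point with exponents $0,0$. By the theorem of Frobenius every solution has the form $(iii)$, and there is a solution which is holomorphic and nonzero at $1$.
\endproof

On $\R\setminus\{\pm1\}$ we now have two real solutions,
$$
\psi_\mu^+=\Re\psi_\mu,\qquad \psi_\mu^-=-\Im\psi_\mu .
$$
By $(ii)$ the first is even and the second is odd. By $(iii)$, $p\psi'$ tends to $2g_1(1)$ as $z\to1$ in $\Pi$. Hence the limit
\begin{equation}\label{ell}
\ell^\pm(\mu)=\lim_{x\to1}p(x)\,\partial_x\psi^\pm_\mu(x)
\end{equation}
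exists and is \emph{the same from the left and from the right}.

\begin{lem}\label{criterion}
Let $\mu\in\R$. Every solution of $Wf=\mu f$ on $(1,\infty)$ lies in $\cH$. The number $\mu$ is an eigenvalue of $L_\pm$ if and only if $\ell^\pm(\mu)=0$, and the eigenspace is then $\C\psi^\pm_\mu$.
\end{lem}

\proof
By Lemma \ref{jost} $(i)$, the function $\psi_\mu^\pm-b_\pm$ and its derivative are $O(x^{-2})$. Thus, as $x\to\infty$,
\begin{equation}\label{brackets}
[\psi_\mu^\pm,b_\pm]\to0,\qquad[\psi_\mu^\mp,b_\pm]\to\pm c,\qquad[\psi_\mu^+,\psi_\mu^-]=-c .
\end{equation}
So $\psi_\mu^+,\psi_\mu^-$ form a basis of solutions, and the second condition in \eqref{bc} selects the multiples of $\psi_\mu^\pm$. Both functions lie in $\cH$, being $O(1/x)$ at $\infty$ and at most logarithmic at $1$. The first condition in \eqref{bc} reads $\ell^\pm(\mu)=0$.
\endproof

\section{Negative eigenvalues and the imaginary axis}\label{sectaxis}

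Since the limit \eqref{ell} is two-sided, we may test its vanishing from inside the interval, where $W$ is positive.

\begin{lem}\label{inside}
Let $\mu\le0$. Then $\ell^\pm(\mu)=0$ if and only if $\psi_\mu^\pm$ vanishes on $(-1,1)$. This is equivalent to $\psi_\mu(0)=0$ for the sign $+$, and to $\psi_\mu'(0)=0$ for the sign $-$.
\end{lem}

\proof
Let $f=\psi_\mu^\pm$ and assume $\ell^\pm(\mu)=0$. By Lemma \ref{jost} $(iii)$ we have $pf'=O(|x-1|^{1/2})$ near $1$, while $f$ is at most logarithmic. So $pff'$ tends to $0$ at $1$. It vanishes at $0$ by parity. Integration by parts gives
$$
0=\int_0^1f\,(W-\mu)f\,dx=\int_0^1\Big((1-x^2)f'^2+(c^2x^2-\mu)f^2\Big)dx,
$$
whence $f=0$ on $(-1,1)$. The converse is clear from \eqref{ell}. For the last assertion, note that the Cauchy data of $\psi_\mu^+$ and $\psi_\mu^-$ at $0$ are $(\psi_\mu(0),0)$ and $(0,i\psi_\mu'(0))$, by Lemma \ref{jost} $(ii)$.
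\endproof

For a real continuous function $V$ on $[0,\infty)$ tending to $+\infty$, let $H_\pm(V)$ be the selfadjoint operator $-\partial_t^2+V$ in $L^2(0,\infty)$, with boundary condition $v(0)=0$ for the sign $+$ and $v'(0)=0$ for the sign $-$. We use the following classical facts (see \cite[Ch.~V]{Titchmarsh} and \cite[Ch.~4 and 9]{Teschl}).
\begin{itemize}
\item[(a)] No boundary condition is imposed at $\infty$. For each $\nu$, the square integrable solutions of $-v''+Vv=\nu v$ form a space of dimension at most one.
\item[(b)] The spectrum consists of simple eigenvalues $\inf V\le\nu_1<\nu_2<\cdots$ tending to $\infty$. The $n$-th eigenfunction has exactly $n-1$ zeros in $(0,\infty)$.
\item[(c)] (Min-max.) Changing $V$ by a continuous function of absolute value at most $C$ changes each $\nu_n$ by at most $C$.
\end{itemize}
From now on
\begin{equation}\label{V}
V(t)=c^2\sinh^2t+\frac14+\frac1{4\cosh^2t}.
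\end{equation}
The next statement is in substance the characterization found in \cite{RRT}.

\begin{prop}\label{rotation}
A number $\mu\le0$ is an eigenvalue of $L_\pm$ if and only if $-\mu$ is an eigenvalue of $H_\pm(V)$. In particular $0$ is not an eigenvalue of $L_\pm$.
\end{prop}

\proof
On the half-line $z=i\sinh t$, $t\ge0$, one has $W=\rho^{-2}\partial_t\,\rho^2\,\partial_t-c^2\sinh^2t$ with $\rho=\sqrt{\cosh t}$. We apply the general identity
\begin{equation}\label{liouville}
\rho^{-1}\partial_t\,\rho^2\,\partial_t\,\rho^{-1}=\partial_t^2-\rho''/\rho .
\end{equation}
Here $\rho''/\rho=\frac14+\frac14(\cosh t)^{-2}$, so $v(t)=\rho(t)\psi_\mu(i\sinh t)$ solves $-v''+Vv=-\mu v$. By Lemma \ref{jost} $(i)$ it is nonzero and square integrable. By (a), $-\mu$ is an eigenvalue of $H_\pm(V)$ exactly when $v$ satisfies the boundary condition at $0$. Since $v(0)=\psi_\mu(0)$ and $v'(0)=i\psi'_\mu(0)$, Lemmas \ref{criterion} and \ref{inside} give the equivalence. The last assertion follows from (b), as $V\ge\frac14$.
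\endproof

\begin{cor}\label{discrete}
The operator $L_\pm$ is selfadjoint and has a compact inverse. Its spectrum consists of simple nonzero real eigenvalues with no finite accumulation point.
\end{cor}

\proof
We know that $\ell^\pm(0)\ne0$. Let $\phi$ be the real solution of $W\phi=0$ that is holomorphic at $1$ and has $\phi(1)=1/\ell^\pm(0)$. Then $[\phi,\psi_0^\pm]=1$. For $f\in\cH$ put
$$
Gf(x)=\psi_0^\pm(x)\int_1^x\phi f\,dy+\phi(x)\int_x^\infty\psi_0^\pm f\,dy .
$$
The derivative $(Gf)'$ is obtained by differentiating only the factors in front of the integrals. It follows that $WGf=f$, and by \eqref{ell} and \eqref{brackets} that $Gf$ satisfies \eqref{bc}. As $L_\pm$ is injective, $G=L_\pm^{-1}$. The kernel of $G$ is real and symmetric, and it is square integrable because $\phi,\psi_0^\pm\in\cH$. So $G$ is selfadjoint and compact. Simplicity was shown in Lemma \ref{criterion}.
\endproof

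We also recover \cite[Corollary 3.2]{CM}, although it is not needed in the sequel.

\begin{cor}
An eigenfunction of $L_\pm$ with negative eigenvalue, extended by zero to $(-1,1)$ and by parity to $\R$, belongs to the Sonin space. That is, its Fourier transform $\int f(x)e^{-i\omega x}dx$ vanishes for almost all $\omega\in(-c,c)$.
\end{cor}

\proof
By Lemma \ref{inside} the extension is a multiple of $\psi^\pm_\mu$ on all of $\R$. By Lemma \ref{jost}, $e^{-icz}\psi_\mu(z)$ has bounded $L^2$ norms on the horizontal lines of the upper half-plane. By the Paley--Wiener theorem, the Fourier transform of $\psi_\mu$ is then supported in $[c,\infty)$. That of $\overline{\psi_\mu}$ is supported in $(-\infty,-c]$.
\endproof

\section{Exponential potential and counting function}\label{sectcount}

The potential \eqref{V} differs by a bounded function from
$$
V_0(t)=a^2e^{2t},\qquad a=c/2 .
$$
The equation $-u''+V_0u=k^2u$ has the solution $u_k(t)=I_{ik}(ae^t)$, where $I_{ik}$ is the modified Bessel function. For $k\ge0$ and $r>0$ one has \cite[10.25.1, 10.25.2, 10.32.4]{DLMF}
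\begin{align}
I_{ik}(r)&=\frac{(r/2)^{ik}}{\Gamma(1+ik)}\,S_k(r),\qquad S_k(r)=\sum_{j\ge0}\frac{(r^2/4)^j}{j!\,(1+ik)\cdots(j+ik)},\label{series}\\
I_{ik}(r)&=\frac1\pi\int_0^\pi e^{r\cos s}\cosh(ks)\,ds-\frac{i\sinh\pi k}{\pi}\int_0^\infty e^{-r\cosh s-iks}\,ds.\label{schlafli}
\end{align}
We count eigenvalues by following the argument of this function. Put
$$
\Phi(k)=\frac k\pi\left(\log\frac{4k}{c}-1\right).
$$

\begin{lem}\label{phase}
The function $I_{ik}(r)$ has no zero for $k\ge0$, $r>0$. Write it as $|I_{ik}(r)|e^{-i\theta(k,r)}$, with $\theta$ continuous and $\theta(0,r)=0$.\newline
$(i)$~For $k>0$, the function $r\mapsto\theta(k,r)$ decreases strictly and tends to $0$ at $\infty$.\newline
$(ii)$~As $k\to\infty$ one has $\theta(k,a)=\pi\Phi(k)+\frac\pi4+O(1/k)$.
\end{lem}

\proof
The Wronskian $\Im(\overline{u_k}\,u_k')$ is constant in $t\in\R$. Letting $t\to-\infty$ in \eqref{series}, we find that it equals $k\,|\Gamma(1+ik)|^{-2}$. So for $k>0$ the function $u_k$ has no zero and its argument increases strictly. For $k=0$ one has $I_0\ge1$.

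$(i)$~It remains to find the limit. The first term of \eqref{schlafli} is real and at least $I_0(r)\ge1$. The second is $O(e^{-r})$ as $r\to\infty$, uniformly for bounded $k$. For large $r$ the path $\kappa\mapsto I_{i\kappa}(r)$, $0\le\kappa\le k$, thus stays in the right half-plane. So $-\theta(k,r)$ is the principal argument of $I_{ik}(r)$, and it tends to $0$.

$(ii)$~By \eqref{series},
$$
\theta(k,r)=\arg\Gamma(1+ik)-k\log(r/2)-\arg S_k(r),
$$
where the arguments are continuous on $k,r\ge0$ and vanish for $k=0$. Since $S_k(0)=1$ for all $k$, we have $\arg S_k(0)=0$. The series shows that $|S_k(r)-1|\le e^{a^2/4}/k$ for $0\le r\le a$. Hence $\arg S_k(a)=O(1/k)$. We conclude by Stirling's formula, $\arg\Gamma(1+ik)=k\log k-k+\frac\pi4+O(1/k)$.
\endproof

\begin{prop}\label{count}
For every $\lambda>0$ and either sign, the number of eigenvalues of $L_\pm$ in $(-E^2,0)$ is $\Phi(E)+O(1)$ as $E\to\infty$.
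\end{prop}

\proof
Let $k_n^2$, with $k_n>0$, be the $n$-th eigenvalue of $H_\pm(V_0)$. For $k>0$ the nonzero solution
$$
-\Im u_k(t)=|u_k(t)|\,\sin\theta(k,ae^t)
$$
is square integrable on $(0,\infty)$, by \eqref{schlafli}. For $k=k_n$ it is therefore the $n$-th eigenfunction, by (a), and it has $n-1$ zeros in $(0,\infty)$, by (b). In view of Lemma \ref{phase} $(i)$ this means that
\begin{equation}\label{window}
(n-1)\pi<\theta(k_n,a)\le n\pi .
\end{equation}
Lemma \ref{phase} $(ii)$ now gives $\Phi(k_n)=n+O(1)$.

Let $E_n^2$, with $E_n>0$, be the $n$-th eigenvalue of $H_\pm(V)$. By Proposition \ref{rotation} the negative eigenvalues of $L_\pm$ are the numbers $-E_n^2$. Since $V-V_0$ is bounded, (c) gives $E_n^2-k_n^2=O(1)$. Consequently
\begin{equation}\label{shift}
E_n=k_n+O(1/k_n),\qquad\Phi(E_n)=\Phi(k_n)+O\Big(\frac{\log k_n}{k_n}\Big)=n+O(1).
\end{equation}
The function $\Phi$ is eventually increasing, so $E_n<E\le E_{n+1}$ implies $n=\Phi(E)+O(1)$.
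\endproof

\section{Dirac square roots}\label{sectdirac}

Let $L$ be either of $L_\pm$. We recall the Darboux factorization of \cite[\S5]{CM}. Let $\nabla=p^{1/2}\partial_x$, and let $U$ be multiplication by $p^{1/4}$, which is unitary from $\cH$ onto $\cK=L^2((1,\infty),p^{-1/2}dx)$. With $x=\cosh t$ one has $\nabla=\partial_t$, and \eqref{liouville} with $\rho=\sqrt{\sinh t}$ gives
$$
UWU^{-1}=\nabla^2+Q,\qquad Q=c^2x^2+\frac{x^2}{4p}-\frac12 .
$$
Let $w$ be any complex solution on $(1,\infty)$ of the Riccati equation
\begin{equation}\label{riccati}
\nabla w+w^2=-Q .
\end{equation}
An example is $w=\nabla h/h$ with $h=U\psi_0$, which has no zero because $[\psi_0^+,\psi_0^-]\ne0$. The operators $A=\nabla-w$ and $B=\nabla+w$ satisfy $BA=UWU^{-1}$, and the Dirac operator of \cite{CM} is
$$
\Dirac=\begin{pmatrix}0&B\\A&0\end{pmatrix}.
$$

We now fix its domain. The first component must satisfy the boundary conditions of $\wsa$, so it lies in $\cD=U\,\dom L$. The second is taken in the Darboux transform $\cK'=A\cD$ of this space. By Corollary \ref{discrete} the map $BA:\cD\to\cK$ is bijective. Hence so is $B:\cK'\to\cK$, and $\cK'$ is a Hilbert space for the norm $\|Bg\|_\cK$.

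\smallskip
{\bf Definition.} The operator $\Dirac$ acts in $\cK\oplus\cK'$, with domain $\cD\oplus\cK'$.
\smallskip

With this definition both diagonal entries of $\Dirac^2$ are unitarily equivalent to $L$, as \cite[Proposition 5.3]{CM} requires. We show in \S\ref{sectnorm} that $\cK'$ cannot be replaced by a second copy of $\cK$.

\begin{prop}\label{dirac}
The operator $\Dirac$ is closed, and its spectrum is $\{\xi\in\C\mid\xi^2\in\spec L\}$. Each point of the spectrum is an isolated eigenvalue of algebraic multiplicity one.
\end{prop}

\proof
The unitary $U^{-1}\oplus U^{-1}B$ carries $\Dirac$ to the closed operator
$$
M=\begin{pmatrix}0&1\\L&0\end{pmatrix},\qquad\dom M=\dom L\oplus\cH\subset\cH\oplus\cH .
$$
The kernel of $M-\xi$ consists of the pairs $(f,\xi f)$ with $Lf=\xi^2f$. If $\xi^2\notin\spec L$, then $M-\xi$ has the bounded inverse
$$
\begin{pmatrix}\xi R&R\\1+\xi^2R&\xi R\end{pmatrix},\qquad R=(L-\xi^2)^{-1}.
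$$
Let $\xi_0^2\in\spec L$. By Corollary \ref{discrete}, $\xi_0\neq0$ and $\xi_0^2$ is an isolated eigenvalue whose spectral projection $P$ has rank one. So $R-(\xi_0^2-\xi^2)^{-1}P$ is holomorphic near $\xi_0$, and $(M-\xi)^{-1}$ has a simple pole there, with residue
$$
-\frac1{2\xi_0}\begin{pmatrix}\xi_0P&P\\\xi_0^2P&\xi_0P\end{pmatrix}.
$$
The rank of this residue is the algebraic multiplicity of $\xi_0$, and it equals one.
\endproof

\section{The ultraviolet law for $\lambda=\sqrt2$}\label{sectmain}

We can now prove \cite[Theorem 6.1]{CM}, for either parity and for every solution $w$ of \eqref{riccati}.

\begin{thm}\label{main}
Let $\lambda=\sqrt2$. The spectrum of $2\Dirac$ is discrete and simple, lies in $\R\cup i\R$, and is stable under complex conjugation. As $E\to\infty$, the number $N(E)$ of eigenvalues $\xi$ with $0<\Im\xi<E$ satisfies
$$
N(E)=\frac{E}{2\pi}\left(\log\frac{E}{2\pi}-1\right)+O(1).
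$$
\end{thm}

\proof
By Proposition \ref{dirac}, the spectrum consists of the isolated simple eigenvalues $\pm2\sqrt\mu$ with $\mu\in\spec L\subset\R\setminus\{0\}$. This gives the first assertion. The eigenvalues with $0<\Im\xi<E$ correspond bijectively to the eigenvalues of $L$ in $(-E^2/4,0)$. So $N(E)=\Phi(E/2)+O(1)$ by Proposition \ref{count}. Since $c=4\pi$, we have $\Phi(E/2)=\frac E{2\pi}\big(\log\frac E{2\pi}-1\big)$.
\endproof

\section{Final remarks}\label{sectrems}

\subsection{Individual eigenvalues}

The proof of Proposition \ref{count} also locates each eigenvalue. For the sign $+$, the condition $\Im u_{k_n}(0)=0$ and \eqref{window} give $\theta(k_n,a)=n\pi$. For the sign $-$, note that $u_k'(0)/u_k(0)=ik+O(1/k)$ by \eqref{series}. The condition $\Im u'_{k_n}(0)=0$ and \eqref{window} then give $\theta(k_n,a)=(n-\frac12)\pi+O(k_n^{-2})$. By Lemma \ref{phase} $(ii)$ and \eqref{shift}, the $n$-th negative eigenvalue $-E_n^2$ of $L_\pm$ satisfies
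$$
\Phi(E_n)=n-\frac12\pm\frac14+O\Big(\frac{\log E_n}{E_n}\Big).
$$
This agrees with the Bohr--Sommerfeld rule of \cite[Theorem 1.1]{TWW}, whose Maslov correction $\frac14$ appears here as the constant in Stirling's formula. The description of the remainder in \cite{TWW} is finer, and we do not reprove it.

For $\lambda=\sqrt2$ and the sign $+$, the numbers $2k_n$ are the positive zeros of P\'olya's function $E\mapsto K_{iE/2}(2\pi)$, because $-\pi\,\Im I_{ik}=\sinh(\pi k)K_{ik}$. By \eqref{shift}, the imaginary part of the $n$-th eigenvalue of $2\Dirac$ in the upper half-plane differs from the $n$-th of these zeros by $O(1/E_n)$.

\subsection{The space of second components}\label{sectnorm}

Any solution of \eqref{riccati} has the form $w=\nabla h/h$, where $h=Uu$ and $u$ is a solution of $Wu=0$ without zeros. Since $\psi_0^+$ and $\psi_0^-$ both oscillate, $u=\alpha\psi_0^++\beta\psi_0^-$ with $\alpha\beta\ne0$. If $f=\psi_\mu^\pm$ is an eigenfunction of $L$, then $AUf=[u,f]/h$. As $x\to\infty$ the numerator tends to $c\beta$ or to $-c\alpha$, while $h=O(x^{-1/2})$. So $AUf\notin\cK$, and the eigenvectors $(Uf,\xi^{-1}AUf)$ of $\Dirac$ do not lie in $\cK\oplus\cK$. A different norm on the second component is thus needed to state the theorem at all.

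One may also complete $\cK'$ for the weaker norm $\|\,|L|^{-1/2}U^{-1}Bg\|_\cH$. In an eigenbasis of $L$, the closure of $\Dirac$ is then the orthogonal sum of the matrices
$$
|\mu|^{1/2}\begin{pmatrix}0&1\\ {\rm sign}\,\mu&0\end{pmatrix},\qquad\mu\in\spec L .
$$
This operator is normal, has compact resolvent, and has the same simple spectrum. Theorem \ref{main} therefore holds for it as well.

\end{document}
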